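# Anisotropic acoustics in dipolar Fermi gases beyond Navier–Stokes order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the five hydrodynamic mode frequencies of a nondegenerate dipolar Fermi gas from the full linearized Boltzmann operator, through third order in the wave number. The exact thermal conductivities exceed the values now in use by at least 21% along the dipoles and 23% across them. The temperature modulation carried by a shear wave depends, already at leading order, on a coupling between stress and heat flux that the Navier–Stokes equations omit. In moment approximations, this coupling reverses the predicted modulation at most dipole angles. We also prove that the shear and thermal modes of a stable gas can merge into a pair of propagating waves whose frequency is cubic in the wave number.

## I. Introduction

Collisional shielding has made it possible to prepare dense, long-lived Fermi gases of polar molecules [1,2]. Their scattering is anisotropic [3], so their viscosity and thermal conductivity depend on direction. Sound and shear waves are natural probes of this dependence.

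Wang and Bohn [4] developed the acoustics of such a gas, following their work on bosons [5]. They computed the transport tensors in the first Chapman–Enskog approximation and solved the Navier–Stokes equations to first order in the Knudsen number. They found anisotropic sound, and a shear mode that carries a temperature modulation, which they named a shear-entropy wave. The same viscosity tensor was later applied to trapped gases [6].

Two steps in that treatment are less accurate than they would be for an isotropic gas. The first approximation is usually good to a few percent [7], but dipolar collisions couple the heat flux to a traceless third moment of the velocity, which it discards. In addition, the shear-entropy effect is of the same order as the Burnett terms, which the Navier–Stokes equations leave out.

Here we keep the physical model of Ref. [4] and solve its kinetic equation directly. Our tools are classical: the spectral reduction of Ellis and Pinsky [8], the moment method of Grad [9], and variational bounds on transport coefficients [10]. Burnett corrections to isotropic sound are well known [11]. Anisotropic Burnett couplings also occur in polyatomic gases in a magnetic field [12]. To our knowledge, neither has been worked out for dipolar scattering.

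Section II reduces the kinetic equation to five exact equations, bounds the transport tensors, and gives the mode frequencies. Section III treats sound and Sec. IV the shear and thermal modes. We conclude in Sec. V. The calculations are collected in three appendices.

## II. Linear Dipolar Kinetics

### A. Linearization

Consider a uniform gas of density $n_0$ and temperature $T_0$, with dipoles along $\hat{\boldsymbol{\mathcal E}}=(\sin\Theta,0,\cos\Theta)$. A collision turns the relative velocity from $\hat{\boldsymbol n}$ to $\hat{\boldsymbol n}'$ with the threshold cross section [3]

$$
\frac{d\sigma}{d\Omega'}=2a_d^2\mathcal A^2,\qquad
\mathcal A=\frac{[\hat{\boldsymbol{\mathcal E}}\cdot(\hat{\boldsymbol n}+\hat{\boldsymbol n}')]^2}{|\hat{\boldsymbol n}+\hat{\boldsymbol n}'|^2}-\frac{[\hat{\boldsymbol{\mathcal E}}\cdot(\hat{\boldsymbol n}-\hat{\boldsymbol n}')]^2}{|\hat{\boldsymbol n}-\hat{\boldsymbol n}'|^2},
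\tag{1}
$$

where $a_d$ is the dipole length. The mean free path is $L=15/(32\pi a_d^2n_0)$.

We measure velocity in units of $\sqrt{k_BT_0/m}$ and time in units of $\mu_0/(n_0k_BT_0)$, where $\mu_0=5\sqrt{mk_BT_0/\pi}/(1024a_d^2)$. Viscosities are then in units of $\mu_0$ and conductivities in units of $\mu_0k_B/m$. The dimensionless wave number is $K=\sqrt\pi\,\delta/96$, where $\delta$ is the physical wave number times $L$.

Multiply the Maxwellian by $1+h(\boldsymbol v)e^{i(Kz-\omega t)}$. The linearized Boltzmann equation with the dipolar mean field is

$$
-i\omega h+iKv_z(h+g\chi)+\mathcal Lh=0,\qquad g=\tfrac53\eta\,(3\cos^2\Theta-1).
\tag{2}
$$

Here $\chi=\langle1,h\rangle$, and $\langle\cdot,\cdot\rangle$ is the Maxwell-weighted inner product. The coupling $\eta=n_0d^2/(5\epsilon_0k_BT_0)$ is that of Ref. [4]. We also allow $\eta<0$, because circularly polarized microwave dressing reverses the sign of the dipolar tail [13]. This reversal leaves the form of Eq. (1) unchanged.

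Write the relative velocity of a pair as $\boldsymbol v-\boldsymbol v_1=\sqrt2\,r\hat{\boldsymbol n}$. The collision operator has the quadratic form

$$
\langle h,\mathcal Lh\rangle=\mathcal N\big\langle r\mathcal A^2(\Delta h)^2\big\rangle,\qquad \mathcal N=\frac{5\sqrt{2\pi}}{512}.
\tag{3}
$$

The average is over two Maxwellian velocities and a uniform $\hat{\boldsymbol n}'$, and $\Delta h$ is the change of $h(\boldsymbol v)+h(\boldsymbol v_1)$ in the collision.

Equation (2) implies that $\|h\|^2+g|\chi|^2$ cannot increase in time. No mode therefore grows when $g>-1$, which we assume unless stated otherwise. This condition holds in every direction when

$$
-\tfrac{3}{10}<\eta<\tfrac35 .
\tag{4}
$$

### B. Plane Waves

Separate $h$ into its conserved part and an orthogonal remainder,

$$
h=\chi+\boldsymbol u\cdot\boldsymbol v+\tfrac12\epsilon\,(v^2-3)+h_\perp ,
$$

where $\boldsymbol u$ is the flow velocity and $\epsilon$ the fractional temperature shift. The stress and heat flux are carried by

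$$
\Pi_i=v_zv_i-\tfrac13\delta_{iz}v^2,\qquad q=\tfrac12v_z(v^2-5).
$$

Projecting Eq. (2) gives $h_\perp=-iK\mathcal R\,(u_j\Pi_j+\epsilon q)$. Here $\mathcal R$ is the inverse of $\mathcal L-i\omega+iKv_z$ restricted to the nonconserved functions. It exists and is analytic for small $\omega$ and $K$ (App. C). The conservation laws become the exact system

$$
\begin{aligned}
\omega\chi&=Ku_z,\\
\omega u_i&=K\delta_{iz}[(1+g)\chi+\epsilon]-iK^2\tilde\mu_{ij}u_j-K^3\tilde\beta_i\epsilon,\\
\tfrac32\omega\epsilon&=Ku_z-iK^2\tilde\kappa\,\epsilon-K^3\tilde\beta_ju_j ,
\end{aligned}
\tag{5}
$$

with $\tilde\mu_{ij}=\langle\Pi_i,\mathcal R\Pi_j\rangle$, $\tilde\kappa=\langle q,\mathcal Rq\rangle$ and $-iK\tilde\beta_i=\langle\Pi_i,\mathcal Rq\rangle=\langle q,\mathcal R\Pi_i\rangle$.

Let $A_i=\mathcal L^{-1}\Pi_i$ and $B=\mathcal L^{-1}q$, which are respectively even and odd in $\boldsymbol v$. Expanding $\mathcal R$ gives

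$$
\tilde\mu_{ij}=\mu_{ij}+i\omega M_{ij}+O(\omega^2,K^2),\qquad
\tilde\kappa=\kappa+i\omega N+O(\omega^2,K^2),\qquad
\tilde\beta_i=\beta_i+O(\omega,K^2),
$$

where

$$
\begin{gathered}
\mu_{ij}=\langle\Pi_i,A_j\rangle,\qquad \kappa=\langle q,B\rangle,\\
M_{ij}=\langle A_i,A_j\rangle,\qquad N=\langle B,B\rangle,\qquad \beta_i=\langle A_i,v_zB\rangle .
\end{gathered}
\tag{6}
$$

The Navier–Stokes theory keeps only $\mu_{ij}$ and $\kappa$. The Burnett coefficient $\beta_x$ describes a heat flux along $z$ driven by the curvature of a flow along $x$. It vanishes for isotropic scattering.

### C. Transport Tensors

Denote the velocity components in the dipole frame by

$$
X=v_x\cos\Theta-v_z\sin\Theta,\qquad Y=v_y,\qquad Z=v_x\sin\Theta+v_z\cos\Theta,
$$

and let $\rho^2=X^2+Y^2$. By axial symmetry there are two conductivities, $\kappa_\parallel$ and $\kappa_\perp$, and three viscosities $\nu_k=\langle t_k,\mathcal L^{-1}t_k\rangle/\langle t_k,t_k\rangle$, where

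$$
t_0=2Z^2-\rho^2,\qquad t_1=XZ,\qquad t_2=X^2-Y^2 .
$$

With $C=\cos^2\Theta$, $S=\sin^2\Theta$ and $J=\sin\Theta\cos\Theta$, we have

$$
\Pi_x=\tfrac12J(t_0-t_2)+(C-S)t_1,\qquad
\Pi_z=\tfrac16(2C-S)t_0-2Jt_1+\tfrac12St_2 .
\tag{7}
$$

Setting $\nu_{\rm a}=3\nu_0-4\nu_1+\nu_2$, the exact coefficients take the form

$$
\begin{gathered}
\mu_{xx}=\nu_1+\nu_{\rm a}SC,\qquad \mu_{xz}=J[2(\nu_0-\nu_1)-\nu_{\rm a}S],\qquad \mu_{yy}=\nu_1C+\nu_2S,\\
\mu_{zz}=\tfrac13\nu_0(2C-S)^2+4\nu_1SC+\nu_2S^2,\qquad \kappa=\kappa_\parallel C+\kappa_\perp S .
\end{gathered}
\tag{8}
$$

In App. A we invert $\mathcal L$ on all polynomials of degree at most three (20 moments) and at most five (56 moments). Table I gives the results.

**Table I.** Transport and Burnett coefficients.

| | Ref. [4] | 20 moments | 56 moments |
|---|---|---|---|
| $\nu_0$ | 42 | 42 | 42.85 |
| $\nu_1$ | 18 | 18 | 18.33 |
| $\nu_2$ | 63 | 63 | 64.24 |
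| $\kappa_\parallel$ | 87.5 | 103.5 | 106.57 |
| $\kappa_\perp$ | 131.25 | 159.6 | 162.76 |
| $\beta_x/J$ | omitted | $4201C-7994S$ | $3946C-7635S$ |
| $\beta_z$ | omitted | $3528C^2-2640SC+6027S^2$ | $3158C^2-2743SC+5681S^2$ |
| $M_{zz}$ | omitted | $2352C^2-1056SC+4557S^2$ | $2485C^2-1119SC+4770S^2$ |
| $N$ | omitted | $4631C+10760S$ | $5012C+11254S$ |

For any nonconserved $F$, the quantity $\langle F,\mathcal L^{-1}F\rangle$ is the maximum over $\phi$ of $2\langle F,\phi\rangle-\langle\phi,\mathcal L\phi\rangle$. The first five rows of the table are therefore lower bounds. Adding an upper bound derived in App. B, the *exact* coefficients satisfy

$$
\begin{gathered}
\kappa_\parallel>106.5,\qquad\kappa_\perp>162.7,\\
\nu_0>42.84,\qquad 18.33<\nu_1\le\frac{512}{5\pi}<32.6,\qquad\nu_2>64.23 .
\end{gathered}
\tag{9}
$$

Most of the increase in the conductivities is already present with 20 moments. It comes from the traceless third moment, which would decouple from the heat flux in an isotropic gas. The last four rows of the table are approximations and not bounds.

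### D. Mode Frequencies

Define the sound speed, the specific heat and the thermal diffusivity by

$$
c_{\rm dd}^2=\tfrac53+g,\qquad c_p=\tfrac32+\frac1{1+g},\qquad D_T=\frac{\kappa}{c_p}.
$$

When $\mu_{xx}\ne D_T$, the five solutions of Eq. (5) are (App. C)

$$
\begin{aligned}
\omega_\pm&=\pm(c_{\rm dd}K+\alpha K^3)-i(a+b)K^2,\\
\omega_{\mu,1}&=-i\mu_{xx}K^2,\qquad\omega_{\mu,2}=-i\mu_{yy}K^2,\qquad\omega_\kappa=-iD_TK^2,
\end{aligned}
\tag{10}
$$

each with an error $O(K^4)$. Here $a=\mu_{zz}/2$, $b=2\kappa/(9c_{\rm dd}^2)$, and

$$
2c_{\rm dd}\alpha=c_{\rm dd}^2M_{zz}+\tfrac49N-\tfrac43\beta_z-\mu_{xz}^2-a^2+2ab+(3-6c_{\rm dd}^2)b^2 .
\tag{11}
$$

These formulas involve no moment closure. The frequencies of Ref. [4] follow by dropping $\alpha$ and using the first column of Table I. The case $\mu_{xx}=D_T$ is treated in Sec. IV B.

Equation (10) also holds for $-5/3<g<-1$, where $D_T<0$ and the thermal mode grows. The range (4) is thus sharp, as expected from the isothermal compressibility. Its upper end is the point at which Ref. [4] noticed that $\omega_\kappa$ vanishes. The instability begins there, before the sound speed turns imaginary at $\eta=1$.

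## III. Anisotropic Sound

### A. Sound Attenuation

The damping coefficient $a+b$ increases with each of the five transport coefficients, so Eq. (9) bounds it from below. At $\eta=0$, the values of Ref. [4] obey $a\le28C+38.5S$ and $b=\tfrac{35}{3}C+\tfrac{35}{2}S$. Heat conduction therefore supplies at least 29% of their damping.

Equation (9) raises $a$ by at least 1.8% and $b$ by at least 21%. At negligible mean field, the exact sound damping thus exceeds that of Ref. [4] by more than 7% at every angle. The thermal mode decays more than 21% faster.

### B. Sound Velocity

For a gas driven at real frequency, we solve Eq. (10) for complex $K$. The phase velocity is

$$
c_{\rm ph}=c_{\rm dd}\left[1+\left(\frac{\alpha}{c_{\rm dd}}+\frac{2(a+b)^2}{c_{\rm dd}^2}\right)K^2+\dots\right]\equiv c_{\rm dd}\,(1+\gamma\delta^2+\dots),
\tag{12}
$$

where $K=\omega/c_{\rm dd}$ in the correction term.

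As a check, take isotropic Maxwell molecules with unit stress relaxation time and $g=0$. Then $\mu_{zz}=M_{zz}=4/3$, $\kappa=15/4$, $N=45/8$ and $\beta_z=2$. Equation (12) gives the classical relative shift $43\omega^2/40$ [11].

**Table II.** Sound at $\eta=0$ with 56 moments. The 20-moment values are in parentheses.

| $\Theta$ | $0^\circ$ | $45^\circ$ | $90^\circ$ |
|---|---|---|---|
| $a+b$, Ref. [4] | 39.7 | 33.2 | 56.0 |
| $a+b$ | 42.8 (41.8) | 36.9 (36.2) | 61.0 (59.8) |
| $\alpha K^2/(c_{\rm dd}\delta^2)$ | 0.08 (−0.01) | 0.22 (0.17) | 0.23 (0.14) |
| $\gamma$ | 0.82 (0.71) | 0.78 (0.71) | 1.75 (1.60) |

The coefficient $\alpha$ is a difference of large terms and converges more slowly than $\gamma$.

According to Table II, collisions make the sound velocity anisotropic even without a mean field. To lowest order in $\eta$ and $\delta^2$,

$$
\frac{c_{\rm ph}(90^\circ)-c_{\rm ph}(0^\circ)}{\sqrt{5/3}}\approx-\tfrac32\eta+0.9\,\delta^2 .
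\tag{13}
$$

The two effects compete when $\eta>0$. For $\eta=0.04$ and $\delta=0.1$, the example used in Ref. [4], collisions cancel about 15% of the mean-field anisotropy.

## IV. Thermoviscous Modes

The flow along $y$ decouples by reflection symmetry. For the other two slow modes, set $\omega=-i\lambda K^2$ and eliminate $\chi$ and $u_z$ from Eq. (5). The result is (App. C)

$$
\begin{pmatrix}\mu_{xx}-\lambda&-iKw(\lambda)\\-iKw(\lambda)&c_p(D_T-\lambda)\end{pmatrix}
\begin{pmatrix}u_x\\ \epsilon\end{pmatrix}=0,\qquad
w(\lambda)=\beta_x-\frac{\lambda\mu_{xz}}{1+g}.
\tag{14}
$$

The diagonal entries and the two factors $w$ have corrections of order $K^2$, which are analytic and are real for real $\lambda$.

### A. Shear-Entropy Waves

Away from $\mu_{xx}=D_T$, Eq. (14) gives the leading amplitudes

$$
\left.\frac{\epsilon}{u_x}\right|_{\mu,1}=iK\,\frac{\beta_x-\mu_{xx}\mu_{xz}/(1+g)}{\kappa-c_p\mu_{xx}},\qquad
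\left.\frac{u_x}{\epsilon}\right|_{\kappa}=iK\,\frac{\beta_x-D_T\mu_{xz}/(1+g)}{\mu_{xx}-D_T}.
\tag{15}
$$

Setting $\beta_x=0$ in the first ratio reproduces the shear-entropy wave of Ref. [4]. In that mechanism, a viscous normal stress compresses the gas and changes its temperature at a rate of order $K^3u_x$. The Burnett heat flux changes the temperature at a rate of the same order. Its share of the effect therefore stays finite however long the wavelength.

At $\eta=0$, the two terms in the numerator are

$$
\beta_x\approx J(3946C-7635S),\qquad \mu_{xx}\mu_{xz}\approx J(18.3+119.4SC)(49.0C-70.4S).
$$

The Burnett term dominates at most angles and opposes the Navier–Stokes term. Table III shows the consequence in terms of the variable $\xi_x=u_x/\sqrt{5/3}$ of Ref. [4].

**Table III.** The ratio $\epsilon/(i\delta\,\xi_x)$ in the shear mode at $\eta=0$.

| $\Theta$ | $15^\circ$ | $45^\circ$ | $60^\circ$ | $75^\circ$ |
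|---|---|---|---|---|
| Ref. [4] | −0.22 | −0.68 | 0.80 | 0.14 |
| 20 moments | 0.32 | −1.24 | −0.76 | −0.36 |
| 56 moments | 0.27 | −1.12 | −0.68 | −0.33 |

The agreement in sign at $45^\circ$ comes from a second sign change. With the tensors of Ref. [4], the denominator $\kappa-\tfrac52\mu_{xx}$ vanishes near $29^\circ$ and $52^\circ$ and is negative between these angles. With either improved set of tensors it is positive at every angle, and both resonances disappear.

### B. Propagating Shear-Entropy Waves

The mean field can restore the resonance by lowering $D_T$. At a given angle, the two diffusivities cross at the value $g_*$ defined by

$$
\frac1{1+g_*}=\frac{\kappa}{\mu_{xx}}-\frac32 .
\tag{16}
$$

Let $w_*$ be the value of $w(\mu_{xx})$ there. If $w_*\neq0$, the two modes at $g=g_*$ have the frequencies (App. C)

$$
\omega=\pm\frac{|w_*|}{\sqrt{c_p}}K^3-i\mu_{xx}K^2+O(K^4).
\tag{17}
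$$

These are counterpropagating damped waves, in which the transverse flow and the temperature have comparable amplitudes. They persist in the window

$$
|D_T-\mu_{xx}|<\frac{2|w_*|}{\sqrt{c_p}}K+O(K^2).
\tag{18}
$$

Each edge of the window is an exceptional point [14], at which the two frequencies and their eigenvectors coincide. Outside the window, both frequencies are purely imaginary.

We now show, for the exact collision operator, that this happens inside the stable range (4) for both signs of $\eta$.

First, a crossing exists. At $\Theta=0^\circ$ and $90^\circ$ we have $\mu_{xx}=\nu_1$, so Eq. (9) gives

$$
\frac{\kappa}{\mu_{xx}}>\frac{106.5}{32.6}>\frac52 .
$$

Equation (16) then has a solution with $-1<g_*<0$. It corresponds to $\eta=3g_*/10$ at $0^\circ$ and to $\eta=-3g_*/5$ at $90^\circ$. Both values lie strictly inside the range (4). By continuity, the same is true on an interval of angles adjoining each axis.

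Second, the coupling does not vanish identically on the crossing. Equation (16) gives

$$
w_*=\beta_x-\mu_{xz}\left(\kappa-\tfrac32\mu_{xx}\right).
\tag{19}
$$

By Eqs. (6) and (7), $\beta_x$ is a homogeneous quartic in $\sin\Theta$ and $\cos\Theta$. It is odd in $\sin\Theta$ by the reflection symmetry $X\to-X$, so $\beta_x/J$ is linear in $S$. Equation (8) then shows that $w_*/J$ is a cubic polynomial in $S$ with leading coefficient $\tfrac32\nu_{\rm a}^2$. From Eq. (9),

$$
\nu_{\rm a}>3(42.84)+64.23-4(32.6)>0 .
$$

Hence $w_*$ vanishes at no more than three angles strictly between $0^\circ$ and $90^\circ$. At every other crossing in that range, Eqs. (17) and (18) hold for all sufficiently small $K$. This argument does not use the approximate value of $\beta_x$.

The 56-moment values indicate where to look. Crossings require $\eta\gtrsim0.52$ for ordinary dipoles, or $\eta\lesssim-0.14$ for the reversed sign. At $\Theta=45^\circ$ the crossing lies at $\eta\approx-0.27$, where $|{\rm Re}\,\omega/{\rm Im}\,\omega|\approx0.13\,\delta$. The waves are strongly damped, and would appear as a phase drift of a decaying pattern.

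## V. Conclusions

We have obtained the hydrodynamic spectrum of a thermal dipolar Fermi gas to one order beyond Navier–Stokes theory, without a moment closure. The mode formulas, the bounds (9) and the existence of propagating shear-entropy waves hold for the exact operator in Eq. (2). The bounds show that the first Chapman–Enskog approximation substantially underestimates heat conduction.

The numerical Burnett coefficients, and the sign reversals in Table III, rest on moment approximations. The comparison between 20 and 56 moments indicates their accuracy but does not bound the error. We have not obtained tight upper bounds on the transport coefficients.

Like Ref. [4], our model uses threshold scattering and the direct mean field. It omits exchange and density corrections to the collisions, which may matter at the couplings needed in Sec. IV B. Equations (5), (10), (11) and (14) do not depend on the particular form of the cross section. They could therefore be evaluated with realistic cross sections for shielded molecules.

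## Appendix A: Evaluation of the Transport Tensors

### 1. Angular integrals

Write $\hat{\boldsymbol n}'=\hat{\boldsymbol n}\cos\theta+\hat{\boldsymbol e}\sin\theta$, with $\hat{\boldsymbol e}\perp\hat{\boldsymbol n}$. Equation (1) becomes

$$
\mathcal A=(n_Z^2-e_Z^2)\cos\theta+2n_Ze_Z\sin\theta .
\tag{A1}
$$

On the unit sphere, define

$$
\mathcal QF=\big\langle\mathcal A^2[F(\hat{\boldsymbol n})-F(\hat{\boldsymbol n}')]\big\rangle_{\hat{\boldsymbol n}'}=\hat\sigma F-\mathcal KF,\qquad
\hat\sigma=\frac{3+18n_Z^2-13n_Z^4}{24}.
$$

Averaging over $\theta$ with weight $\tfrac12\sin\theta$, and over the circle of $\hat{\boldsymbol e}$, gives

$$
\begin{aligned}
120\,\mathcal Qt_0&=3(-5-15n_Z^2+85n_Z^4-49n_Z^6),\\
120\,\mathcal Qt_1&=(35+70n_Z^2-49n_Z^4)\,t_1,\\
120\,\mathcal Qt_2&=(7+74n_Z^2-49n_Z^4)\,t_2 .
\end{aligned}
\tag{A2}
$$

For a quartic $F$, expand $F(\hat{\boldsymbol n}')=\sum_jG_j\cos^{4-j}\theta\sin^j\theta$. The average over $\theta$ gives

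$$
\begin{aligned}
105\,\mathcal KF=\big\langle&(n_Z^2-e_Z^2)^2(15G_0+6G_2+8G_4)+4n_Z^2e_Z^2(6G_0+8G_2+48G_4)\\
&+4n_Ze_Z(n_Z^2-e_Z^2)(6G_1+8G_3)\big\rangle_{\hat{\boldsymbol e}} .
\end{aligned}
$$

Applied to two spherical harmonics of degree four, this yields

$$
1680\,\mathcal KY_{44}=(57+86n_Z^2-103n_Z^4)Y_{44},\qquad
1680\,\mathcal KY_{43}=(-51+106n_Z^2-103n_Z^4)Y_{43}.
$$

The corresponding expectation values of $\mathcal K$ are $560/15015$ and $-294/15015$.

Since $\mathcal A^2$ is quartic in $\hat{\boldsymbol{\mathcal E}}$, the operator $\mathcal K$ has tensor ranks 0, 2 and 4. The rank-0 part annihilates $Y_{4k}$, because the average of $\mathcal A^2$ over dipole orientations is independent of $\theta$. By the Wigner–Eckart theorem, the expectation values for $k=0,\dots,4$ are a linear combination of $(20,17,8,-7,-28)$ and $(18,9,-11,-21,14)$.

The two known values fix this combination. For $k=0,1,2$ it equals $(96,-30,-284)/15015$. The expectation values of $\hat\sigma$ are $(4446,4485,4485)/15015$, so those of $\mathcal Q$ are

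$$
(4350,\;4515,\;4769)/15015 .
\tag{A3}
$$

Introduce the quartic harmonics

$$
f_0=8Z^4-24Z^2\rho^2+3\rho^4,\qquad f_1=t_1(4Z^2-3\rho^2),\qquad f_2=t_2(6Z^2-\rho^2).
$$

Let $E_k$, $F_k$ and $H_k$ be $945/4$ times the spherical averages of $t_k\mathcal Qt_k$, $f_k\mathcal Qt_k$ and $f_k\mathcal Qf_k$. Equations (A2) and (A3) give

$$
E_k=(36,\,7,\,8),\qquad F_k=\tfrac1{11}(240,\,14,\,52),\qquad H_k=\tfrac1{143}\left(69600,\,1806,\,\tfrac{19076}5\right).
\tag{A4}
$$

### 2. Velocity integrals

For a homogeneous polynomial $p$, let $[p]=e^{-\nabla^2/2}p$ be the Hermite polynomial with leading part $p$. Hermite polynomials of different degree are orthogonal. At equal degree, $\langle[p],[p']\rangle=p(\boldsymbol\partial)p'$.

For even polynomials of the relative velocity $r\hat{\boldsymbol n}$, define

$$
\mathcal W(p,p')=126\,\mathcal N\big\langle r\mathcal A^2\,\Delta[p]\,\Delta[p']\big\rangle,
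$$

where $\Delta$ now denotes the change under $\hat{\boldsymbol n}\to\hat{\boldsymbol n}'$. Isotropic terms do not contribute, and different azimuthal components are orthogonal.

We have $[v^2t_k]=(v^2-7)t_k$, $\mathcal N\langle r^5\rangle=15/16$, $\langle r^7\rangle=8\langle r^5\rangle$ and $\langle r^9\rangle=80\langle r^5\rangle$. For $p=x_1t_k+x_2v^2t_k+x_3f_k$, it follows that

$$
\mathcal W(p,p)=E_k(x_1^2+2x_1x_2+17x_2^2)+F_k(16x_1x_3+48x_2x_3)+80H_kx_3^2 .
\tag{A5}
$$

The center-of-mass variable $\boldsymbol G=(\boldsymbol v+\boldsymbol v_1)/\sqrt2$ is a standard Gaussian, independent of $r\hat{\boldsymbol n}$. For $p$ of degree $n$, the Hermite addition formula gives

$$
[p](\boldsymbol v)+[p](\boldsymbol v_1)=2^{1-n/2}\sum_{\boldsymbol j}\frac{[G^{\boldsymbol j}]}{\boldsymbol j!}\,[\partial^{\boldsymbol j}p](r\hat{\boldsymbol n}),
$$

where the multi-index $\boldsymbol j$ runs over values with $n-|\boldsymbol j|$ even. Averaging Eq. (3) over $\boldsymbol G$, we obtain for degrees $n$ and $n'$ of equal parity

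$$
126\,\langle[p],\mathcal L[p']\rangle=2^{2-(n+n')/2}\sum_{\boldsymbol j}\frac{\mathcal W(\partial^{\boldsymbol j}p,\partial^{\boldsymbol j}p')}{\boldsymbol j!}.
\tag{A6}
$$

The quartics that occur decompose, up to multiples of $v^4$, as

$$
\begin{gathered}
Z^4\simeq\tfrac27v^2t_0+\tfrac1{35}f_0,\qquad Z^2\rho^2\simeq\tfrac1{21}v^2t_0-\tfrac1{35}f_0,\qquad \rho^4\simeq-\tfrac8{21}v^2t_0+\tfrac1{35}f_0,\\
7XZ^3=3v^2t_1+f_1,\qquad 7XZ\rho^2=4v^2t_1-f_1,\\
7t_2Z^2=v^2t_2+f_2,\qquad 7t_2\rho^2=6v^2t_2-f_2 .
\end{gathered}
$$

### 3. Moment equations

All basis functions below are understood in Hermite form. In the even bases $(t_0,v^2t_0,f_0,v^4)$, $(t_1,v^2t_1,f_1)$ and $(t_2,v^2t_2,f_2)$, Eq. (A6) gives the following matrices of $126\mathcal L$:

$$
\begin{pmatrix}36&18&\frac{960}{11}&0\\18&615&-\frac{5952}{11}&96\\ \frac{960}{11}&-\frac{5952}{11}&\frac{8310912}{143}&-1632\\0&96&-1632&336\end{pmatrix},\quad
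\begin{pmatrix}7&\frac72&\frac{56}{11}\\ \frac72&\frac{433}4&\frac{150}{11}\\ \frac{56}{11}&\frac{150}{11}&\frac{213726}{143}\end{pmatrix},\quad
\begin{pmatrix}8&4&\frac{208}{11}\\4&182&\frac{2688}{11}\\ \frac{208}{11}&\frac{2688}{11}&\frac{441812}{143}\end{pmatrix}.
$$

Each right-hand side has the single nonzero entry $126\langle t_k,t_k\rangle$ in the first position, with $\langle t_k,t_k\rangle=12,1,4$. The solutions are

$$
\begin{aligned}
\mathcal L^{-1}t_0&\approx42.847\,[t_0-0.030862\,v^2t_0-0.001785\,f_0+0.000149\,v^4],\\
\mathcal L^{-1}t_1&\approx18.334\,[t_1-0.031940\,v^2t_1-0.003115\,f_1],\\
\mathcal L^{-1}t_2&\approx64.239\,[t_2-0.015396\,v^2t_2-0.004903\,f_2].
\end{aligned}
\tag{A7}
$$

For the heat flux, write $B=B_Z\cos\Theta-B_X\sin\Theta$, where $B_Z=\mathcal L^{-1}[Zv^2]/2$ and $B_X=\mathcal L^{-1}[Xv^2]/2$. In the bases $(Z^3,Z\rho^2,Z^5,Z^3\rho^2,Z\rho^4)$ and $(XZ^2,X\rho^2,XZ^4,XZ^2\rho^2,X\rho^4)$, the matrices of $126\mathcal L$ are

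$$
\frac1{143}\begin{pmatrix}2574&-858&2730&-351&-312\\-858&4290&-910&1391&1560\\2730&-910&83250&-11535&-3240\\-351&1391&-11535&32737.5&-2772\\-312&1560&-3240&-2772&74304\end{pmatrix}
$$

and

$$
\frac1{143}\begin{pmatrix}2288&-572&1456&286&-312\\-572&2288&-364&624&832\\1456&-364&31992&-1374&-1944\\286&624&-1374&21716&-8440\\-312&832&-1944&-8440&82160\end{pmatrix}.
$$

The right-hand sides are $126(3,2,0,0,0)$ and $126(1,4,0,0,0)$. The solutions have components

$$
\begin{aligned}
B_Z&\approx(26.3369,\ 13.7792,\ -0.8064,\ -0.6073,\ -0.2365),\\
B_X&\approx(17.3820,\ 36.3448,\ -0.4696,\ -1.4839,\ -0.4656).
\end{aligned}
\tag{A8}
$$

Their contractions with $(3,2,0,0,0)$ and $(1,4,0,0,0)$ are $\kappa_\parallel$ and $\kappa_\perp$.

The upper-left $2\times2$ blocks give the 20-moment solutions $(25.5,13.5)$ and $(16.8,35.7)$. Forcing the two components to be equal recovers the conductivities of Ref. [4]. As a further check, orientation averages of the appropriate matrix elements reproduce the second-approximation factors for hard spheres, $205/202$ for viscosity and $45/44$ for conductivity [7].

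Finally, the identity $v_i[p]=[v_ip]+[\partial_ip]$ determines $I_k=\langle\mathcal L^{-1}t_k,v_zB\rangle$. From Eqs. (A7) and (A8),

$$
I_0\approx9474C-8238S,\qquad I_1\approx-791J,\qquad I_2\approx8615S .
$$

With 20 moments, the same quantities are $10584C-9172.8S$, $-1090.8J$ and $8996.4S$. Replacing $t_k$ by $I_k$ in Eq. (7) gives $\beta_x$ and $\beta_z$. The coefficients $M_{zz}$ and $N$ are the squared norms of $A_z$ and $B$.

## Appendix B: An Upper Bound on the Viscosity

Consider the function

$$
j(\hat{\boldsymbol n},\hat{\boldsymbol n}')=-\tfrac32\,\mathcal A\,(\hat{\boldsymbol n}\times\hat{\boldsymbol n}')_Y ,
$$

which is antisymmetric in its two arguments. Using Eq. (A1), $\langle\sin^2\theta\rangle=2/3$, and $\langle e_ie_l\rangle=(\delta_{il}-n_in_l)/2$, we find

$$
\langle j\rangle_{\hat{\boldsymbol n}'}=n_Xn_Z,\qquad \langle j^2/\mathcal A^2\rangle=\tfrac12 .
$$

For any real $h$, antisymmetry gives

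$$
\langle r^2j\,\Delta h\rangle=-2\big\langle r^2n_Xn_Z\,[h(\boldsymbol v)+h(\boldsymbol v_1)]\big\rangle=-2\langle t_1,h\rangle .
$$

The last step uses $r^2n_Xn_Z=(X-X_1)(Z-Z_1)/2$ and the independence of the two velocities. The Cauchy–Schwarz inequality and Eq. (3) now imply

$$
4\langle t_1,h\rangle^2\le\frac{\langle r^3\rangle}{2\mathcal N}\,\langle h,\mathcal Lh\rangle .
$$

Take $h=\mathcal L^{-1}t_1$, for which both inner products equal $\nu_1$. Since $\langle r^3\rangle=8\sqrt{2/\pi}$, we obtain $\nu_1\le512/(5\pi)$.

## Appendix C: Normal Mode Solutions

### 1. Analyticity

The operator $\mathcal L$ consists of a collision frequency and of gain and loss integral operators. The total cross section is at least $\pi a_d^2$ and is bounded above, so the collision frequency lies between positive multiples of $1+|\boldsymbol v|$.

For a constant differential cross section, the integral operators are compact [15]. Ours are positive and are dominated by those, because $|\mathcal A|\le1$. A positive operator on $L^2$ that is dominated by a compact one is itself compact [16].

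Since $\mathcal A\ne0$ almost everywhere, the null space of $\mathcal L$ consists of the five collision invariants. On their orthogonal complement, $\mathcal L^{-1}$ and $v_z\mathcal L^{-1}$ are therefore bounded. The Neumann series for $\mathcal R$ converges for small $\omega$ and $K$.

Velocity inversion reverses the sign of $K$ in $\mathcal R$. For imaginary $\omega$, so does complex conjugation. Hence $\tilde\mu_{ij}$, $\tilde\kappa$ and $\tilde\beta_i$ are analytic in $\omega$ and $K^2$, and are real for imaginary $\omega$ and real $K$.

### 2. Sound modes

Let $U=\omega/K$ be of order one. Equation (5) gives

$$
\chi=\frac{u_z}U,\qquad
u_x=-\frac{iK\mu_{xz}}{U}u_z+O(K^2),\qquad
\epsilon=\frac{(1-K^2\beta_z)\,u_z}{(\frac32-K^2N)U+iK\kappa}+O(K^3).
$$

Substitution in the equation for $u_z$ yields

$$
\begin{aligned}
U^2={}&c_{\rm dd}^2-iK\left(U\mu_{zz}+\frac{4\kappa}{9U}\right)\\
&+K^2\left(c_{\rm dd}^2M_{zz}+\frac49N-\frac43\beta_z-\mu_{xz}^2-\frac{8\kappa^2}{27c_{\rm dd}^2}\right)+O(K^3).
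\end{aligned}
$$

The roots $\pm c_{\rm dd}$ at $K=0$ are simple and continue analytically. Inserting $U=\pm(c_{\rm dd}+\alpha K^2)-i(a+b)K$ and comparing powers of $K$ gives $\omega_\pm$ and Eq. (11).

### 3. Shear and thermal modes

The decoupled equation $\omega=-iK^2\tilde\mu_{yy}$ gives $\omega_{\mu,2}$. For the remaining modes, set $\omega=-i\lambda K^2$. The equations for $\chi$ and $u_z$ give

$$
u_z=-i\lambda K\chi,\qquad
(1+g)\chi=iK\mu_{xz}u_x-\epsilon+O(K^2)\,\epsilon+O(K^3)\,u_x .
$$

The other two equations read

$$
\begin{aligned}
(\tilde\mu_{xx}-\lambda)u_x+\tilde\mu_{xz}u_z&=iK\tilde\beta_x\epsilon,\\
(\tilde\kappa-\tfrac32\lambda)\epsilon+\lambda\chi&=iK\tilde\beta_ju_j .
\end{aligned}
$$

Eliminating $\chi$ and $u_z$ gives Eq. (14). For real $\lambda$, every coefficient is real in the variables $u_x$, $u_z$, $i\chi$ and $i\epsilon$. If $\mu_{xx}\ne D_T$, the determinant has two simple roots, which are real and shift by $O(K^2)$. This completes Eq. (10) and gives Eq. (15).

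Near a crossing, put $g=g_*+K\tilde g$ and $\lambda=\mu_{xx}+K\zeta$. The exact determinant divided by $K^2$ is analytic in $(\zeta,\tilde g,K)$ and is real for real arguments. At $K=0$ it equals

$$
c_p\,\zeta\,(\zeta-D_T'\tilde g)+w_*^2,\qquad D_T'=\left.\frac{dD_T}{dg}\right|_{g_*}>0 .
\tag{C1}
$$

For $\tilde g=0$ and $w_*\neq0$, the roots $\zeta=\pm i|w_*|/\sqrt{c_p}$ are simple. They shift by $O(K)$, which gives Eq. (17).

The discriminant of Eq. (C1) has simple zeros at $D_T'\tilde g=\pm2|w_*|/\sqrt{c_p}$. By the implicit function theorem, these persist for small $K$ with shifts of order $K$. The two roots are complex conjugates between the zeros and real outside them, which gives Eq. (18). At either zero the root is double, while the off-diagonal entries of Eq. (14) are nonzero. There is thus only one eigenvector, and the point is exceptional.

## References

[1] A. Schindewolf *et al.*, Nature **607**, 677 (2022).

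[2] J. Lin *et al.*, "Fermi gas of polar molecules in the Pauli-blocked regime," arXiv:2606.14135.

[3] J. L. Bohn and D. S. Jin, Phys. Rev. A **89**, 022702 (2014).

[4] R. R. W. Wang and J. L. Bohn, "Anisotropic acoustics in dipolar Fermi gases," arXiv:2212.12659.

[5] R. R. W. Wang and J. L. Bohn, Phys. Rev. A **106**, 023319 (2022); "Thermoviscous hydrodynamics in non-degenerate dipolar Bose gases," arXiv:2208.08353.

[6] R. R. W. Wang and J. L. Bohn, Phys. Rev. A **108**, 013322 (2023).

[7] S. Chapman and T. G. Cowling, *The Mathematical Theory of Non-Uniform Gases*, 3rd ed. (Cambridge University Press, 1970).

[8] R. S. Ellis and M. A. Pinsky, J. Math. Pures Appl. **54**, 125 (1975).

[9] H. Grad, Commun. Pure Appl. Math. **2**, 331 (1949).

[10] H. Højgaard Jensen, H. Smith, and J. W. Wilkins, Phys. Rev. **185**, 323 (1969).

[11] C. S. Wang Chang and G. E. Uhlenbeck, and J. D. Foch and G. W. Ford, articles in *Studies in Statistical Mechanics*, Vol. V (North-Holland, 1970).

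[12] F. R. W. McCourt, J. J. M. Beenakker, W. E. Köhler, and I. Kuščer, *Nonequilibrium Phenomena in Polyatomic Gases*, Vols. 1 and 2 (Clarendon Press, 1990–1991).

[13] F. Deng, X.-Y. Chen, X.-Y. Luo, W. Zhang, S. Yi, and T. Shi, Phys. Rev. Lett. **130**, 183001 (2023).

[14] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966).

[15] H. Grad, in *Rarefied Gas Dynamics*, Vol. I, edited by J. A. Laurmann (Academic Press, 1963), p. 26.

[16] P. G. Dodds and D. H. Fremlin, Israel J. Math. **34**, 287 (1979).
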